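\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\XK}{\check{G}_K}
\newcommand{\XL}{\check{G}_{K'}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Gal}{Gal}
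\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[$L$-series and isomorphisms: the optimal density]{$L$-series and isomorphisms of number fields:\\ the optimal density of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smit showed that the isomorphisms between two number fields correspond to the $L$-series preserving isomorphisms between the $l$-torsion subgroups of their character groups. We determine how much of each $L$-series is needed. It suffices that the Euler factors agree on a set of primes of the first field of density greater than an explicit constant $c_l$, and this set may vary with the character. We have $c_2=13/16$, $c_3=19/27$, and $c_l\sim 3/l$. The constant does not depend on the fields, and it is optimal for every prime $l$.
\end{abstract}

\maketitle

\section{Introduction}

It has been known since Ga{\ss}mann \cite{Gassmann} that the zeta function does not determine a number field. The abelian $L$-series do, by work of Cornelissen, de Smit, Li, Marcolli and Smit \cite{CdSLMS}. In fact one suitable character of any order at least three is enough \cite[Thm.\ 10.1]{CdSLMS}, and so are two suitable quadratic characters \cite[Thm.\ 2.2.2]{Pintonello}. Solomatin \cite{Solomatin} has recently generalised the group theory behind these results.

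Smit \cite{Smit} recovered the isomorphisms themselves. Write $\XK$ for the character group of the absolute Galois group of $K$, and let $l$ be a prime number. An isomorphism $\sigma\colon K\to K'$ induces an isomorphism $\psi_\sigma\colon\XK\to\XL$. By \cite[Thm.\ A]{Smit}, every isomorphism $\XK[l]\to\XL[l]$ that preserves $L$-series equals $\psi_\sigma$ for a unique $\sigma$; the case $l=2$ is credited there to Dalla Torre. This has since been extended to field embeddings when $l$ is large \cite{SmitHom}. Zheng \cite{Zheng} proved a version for characters of all orders, with ramification and Euler products restricted to a set of primes of density one.

In all of these results the $L$-series are compared at almost every prime. A little room can be gained from the fact that two Artin representations of dimension $n$ are isomorphic if their traces differ on a set of density less than $1/(2n^2)$, see \cite[Prop.\ 1]{Martin}. This room disappears as the degree $n$ of the fields grows. We show that there is a threshold independent of the degree, and we compute it for every $l$.

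For $\chi\in\XK$ write
\[
L(\chi,s)=\prod_p L_p(\chi,p^{-s})^{-1}=\sum_{m\ge1}a_m(\chi)m^{-s},
\]
where $p$ runs over the rational primes. Given also $\chi'\in\XL$, we define two Dirichlet densities in the primes $\mfp$ of $K$, with $p$ denoting the rational prime below $\mfp$:
\begin{align*}
\delta(\chi,\chi')&=\text{density of }\{\mfp: L_p(\chi,T)=L_p(\chi',T)\},\\
\delta_1(\chi,\chi')&=\text{density of }\{\mfp: a_p(\chi)=a_p(\chi')\}.
\end{align*}
Both exist, and $\delta\le\delta_1$. Put
\[
c_l=\begin{cases}
13/16 & \text{if } l=2,\\
1-(1-1/l)^3 & \text{if } l=3 \text{ or } l\equiv1 \bmod 3,\\
(3l-2)/l^2 & \text{if } l\ge5 \text{ and } l\equiv2 \bmod 3.
\end{cases}
\]

\begin{theoremA}\label{thmA}
Let $K$ and $K'$ be number fields, $l$ a prime number, and $\psi\colon\XK[l]\to\XL[l]$ a homomorphism such that
\[
\delta(\chi,\psi(\chi))>c_l\qquad\text{for all }\chi\in\XK[l].
\]
Then $\psi=\psi_\sigma$ for a unique isomorphism $\sigma\colon K\to K'$. If $\psi$ is surjective, the same holds with $\delta_1$ in place of $\delta$. For every $l$ the statement becomes false, even for bijective $\psi$, if $>$ is replaced by $\ge$.
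\end{theoremA}

In terms of rational primes, each character is thus allowed its own exceptional set of density less than $(1-c_l)/n$. Both the order $1/n$ and the constant $1-c_l$ are best possible (Remark~\ref{rem:rational}).

The proof in \cite{Smit} starts by matching the primes of $K$ and $K'$ above a given $p$, using all characters at once. Under our hypothesis we are not given any prime at which all characters can be compared. We therefore work with one character at a time. Let $N/\Q$ be a finite Galois extension containing $K$ and $K'$. We call $\chi\in\XK[l]$ \emph{generic} (for $N$) if its $[K:\Q]$ conjugates are independent after restriction to $G_N$. These are the characters of de Smit's wreath product construction \cite[Prop.\ 9.1]{CdSLMS}, and the other characters lie in finitely many subgroups of infinite index. Put $b_l=c_l$ for $l\le3$ and $b_l=(3l-2)/l^2$ for $l\ge5$.

\begin{theoremA}\label{thmB}
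Let $\chi\in\XK[l]$ be generic, and let $\chi'\in\XL[l]$ satisfy $\delta(\chi,\chi')>b_l$. Then $\chi'=\psi_\sigma(\chi)$ for a unique isomorphism $\sigma\colon K\to K'$. If $\chi'$ is generic too, the same holds with $\delta_1$ in place of $\delta$. The constant $b_l$ is optimal for every $l$.
\end{theoremA}

The Chebotarev density theorem turns this into a question over $\F_l$: if a matrix $A$ is not a permutation matrix, how often can $Ax$ be a rearrangement of $x$? This is a quantitative relative of MacWilliams' theorem on weight-preserving maps \cite{MacWilliams}. Symmetric functions of degree at most two show that only orthogonal matrices matter, and the constants come from the analysis of these. The extremal examples occur over fields of degree $3$, $4$ and $6$.

If the set of primes is the same for all characters, the threshold drops to $1/l$. In this setting \cite{Smit} obtains $K\simeq K'$ when the set contains almost all primes that split in some finite extension, and $\psi=\psi_\sigma$ when it has density one.

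\begin{theoremA}\label{thmC}
Let $K$ and $K'$ have the same degree, let $\psi\colon\XK[l]\to\XL[l]$ be a homomorphism, and let $\cS$ be a set of degree one primes of $K$ of upper Dirichlet density $d>0$. Assume one of the following:
\begin{enumerate}
\item there is a norm-preserving map $\phi$ from $\cS$ to the primes of $K'$ with $\chi(\mfp)=\psi(\chi)(\phi(\mfp))$ for all $\chi$ and all $\mfp\in\cS$;
\item $a_p(\chi)=a_p(\psi(\chi))$ for all $\chi$ and all $p$ lying below a prime in $\cS$.
\end{enumerate}
Then there is a unique isomorphism $\sigma\colon K\to K'$ for which $\chi\mapsto\psi(\chi)/\psi_\sigma(\chi)$ has finite image, and this image has at most $1/d$ elements. In particular $\psi=\psi_\sigma$ if $d>1/l$, and $1/l$ is optimal.
\end{theoremA}

Since $c_l$ tends to zero, Theorem~\ref{thmA} has a consequence for the full character groups considered in \cite{CdSLMS}. There any fixed positive proportion of the Euler factors determines the field.

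\begin{cor}
Let $\psi\colon\XK\to\XL$ be a homomorphism, and suppose that $\delta(\chi,\psi(\chi))\ge d>0$ for all $\chi\in\XK$. Then there is an isomorphism $\sigma\colon K\to K'$ such that $\psi(\chi)/\psi_\sigma(\chi)$ has order at most $1/d$ for all $\chi$. In particular $\psi=\psi_\sigma$ if $d>1/2$, and $1/2$ is optimal.
\end{cor}

Our extremal examples have $K=K'$. We leave open how far $c_l$ can be lowered if one only wants to conclude that $K$ and $K'$ are isomorphic.

\section{Preliminaries}

All number fields lie in a fixed $\overline{\Q}$. The degrees of $K$ and $K'$ are $n$ and $n'$, and $N/\Q$ is a finite Galois extension containing both. Let $\Omega$ and $\Omega'$ be the sets of embeddings of $K$ and $K'$ into $\overline{\Q}$, and let $\iota\in\Omega$ be the inclusion. The group $G_\Q$ acts transitively on each set, and the stabiliser of $\sigma\in\Omega$ is $G_{\sigma K}$. We write $\Fix(g)\subseteq\Omega$ and $\Fix'(g)\subseteq\Omega'$ for the fixed points of $g$.

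Let $\zeta=\exp(2\pi i/l)$. For $x,y\in\F_l^m$ we write $x\sim y$ if $y$ is obtained by permuting the coordinates of $x$. Up to scaling, the only $\Q$-linear relation between $1,\zeta,\dots,\zeta^{l-1}$ is that their sum vanishes. Hence
\begin{equation}\label{eq:sim}
x\sim y\iff \sum_i\zeta^{x_i}=\sum_i\zeta^{y_i}.
\end{equation}
We denote the all-one vector by $\one$, and the uniform probability on a finite vector space by $\Pr$.

\subsection*{Conjugate characters}
For $\chi\in\XK$ and $\sigma\in\Omega$, define a character of $G_{\sigma K}$ by $\chi_\sigma(h)=\chi(\tilde\sigma^{-1}h\tilde\sigma)$, where $\tilde\sigma\in G_\Q$ extends $\sigma$. It has the same $L$-series as $\chi$. If $\sigma K=K'$, then $\psi_\sigma(\chi)=\chi_\sigma$ by definition. For an automorphism $\rho$ of $K$ we have $(\chi_\rho)_\sigma=\chi_{\sigma\rho}$.

Given $\chi\in\XK[l]$ and $\chi'\in\XL[l]$, we define $\F_l$-valued homomorphisms $x_\sigma,y_\tau,\xi_\sigma,\eta_\tau$ by
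\[
\chi_\sigma=\zeta^{x_\sigma},\qquad \chi'_\tau=\zeta^{y_\tau},\qquad \xi_\sigma=x_\sigma|_{G_N},\qquad \eta_\tau=y_\tau|_{G_N}\qquad(\sigma\in\Omega,\ \tau\in\Omega').
\]
Under the conjugation action of $G_\Q$ on $\Hom(G_N,\F_l)$ we have $g\xi_\sigma=\xi_{g\sigma}$ and $g\eta_\tau=\eta_{g\tau}$.

\subsection*{Euler factors}
For $\chi\in\XK$ and $g\in G_\Q$ put
\[
P_\chi(g,T)=\prod_c\big(1-\chi_{\sigma_c}(g^{|c|})T^{|c|}\big),\qquad t_\chi(g)=\sum_{\sigma\in\Fix(g)}\chi_\sigma(g).
\]
Here $c$ runs over the cycles of $g$ on $\Omega$, and $\sigma_c$ is any element of $c$. These are $\det(1-gT)$ and the trace of $g$ on the representation of $G_\Q$ induced by $\chi$. For all but finitely many $p$, they equal $L_p(\chi,T)$ and $a_p(\chi)$ when $g$ is a Frobenius element at $p$.

The primes of $K$ of degree one have density one, and a Frobenius element at such a prime is a Frobenius element at the rational prime below it. Let $\mu$ be the Haar probability measure on $G_K$. The Chebotarev density theorem gives
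\begin{equation}\label{eq:cheb}
\begin{aligned}
\delta(\chi,\chi')&=\mu\{g\in G_K: P_\chi(g,T)=P_{\chi'}(g,T)\},\\
\delta_1(\chi,\chi')&=\mu\{g\in G_K: t_\chi(g)=t_{\chi'}(g)\}.
\end{aligned}
\end{equation}

Now let $\chi$ and $\chi'$ be $l$-torsion. All elements of a coset $gG_N$ have the same cycles. For a cycle $c$ on $\Omega$ put $x_c(g)=x_{\sigma_c}(g^{|c|})$, and define $y_c$ in the same way for cycles on $\Omega'$. The identity $(gu)^f=g^f(g^{1-f}ug^{f-1})\cdots(g^{-1}ug)u$ shows that
\begin{equation}\label{eq:affine}
x_c(gu)=x_c(g)+\sum_{\sigma\in c}\xi_\sigma(u)\qquad(u\in G_N),
\end{equation}
and likewise for $y_c$. So on each coset we may regard the $x_c$ and $y_c$ as affine functions on a finite $\F_l$-vector space, namely the quotient of $G_N$ by the common kernel of all $\xi_\sigma$ and $\eta_\tau$.

\section{Main theorem}

Theorem~\ref{thmA} compares the following three sets.

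\begin{definition}
Let $0\le c<1$.
\begin{itemize}
\item $\Iso(K,K')$ consists of the isomorphisms of fields $K\to K'$.
\item $\Hom^{>c}(\XK[l],\XL[l])$ consists of the homomorphisms $\psi$ with $\delta(\chi,\psi(\chi))>c$ for all $\chi$.
\item $\Sur_1^{>c}(\XK[l],\XL[l])$ consists of the surjective homomorphisms $\psi$ with $\delta_1(\chi,\psi(\chi))>c$ for all $\chi$.
\end{itemize}
\end{definition}

The last two sets contain every isomorphism that preserves $L$-series, and in particular every $\psi_\sigma$.

\begin{theorem}\label{thm:main}
If $c_l\le c<1$, then for all $K$ and $K'$ both maps
\[
\Hom^{>c}(\XK[l],\XL[l])\longleftarrow\Iso(K,K')\longrightarrow\Sur_1^{>c}(\XK[l],\XL[l])
\]
given by $\sigma\mapsto\psi_\sigma$ are bijective. On the other hand, there are a number field $K$ and an automorphism $\psi$ of $\XK[l]$, not of the form $\psi_\sigma$, with $\delta(\chi,\psi(\chi))\ge c_l$ for all $\chi$.
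\end{theorem}

Section~\ref{sec:generic} collects the basic properties of generic characters, and Section~\ref{sec:linear} solves the problem over $\F_l$. Section~\ref{sec:single} applies the solution to a single character. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, where the examples are also constructed. Section~\ref{sec:variants} contains the proofs of Theorem~\ref{thmC} and the Corollary.

\section{Generic characters}\label{sec:generic}

By definition, $\chi\in\XK[l]$ is generic if the $\xi_\sigma$ with $\sigma\in\Omega$ are linearly independent over $\F_l$. In that case \eqref{eq:affine} shows that the $x_c$ are independent and uniformly distributed on every coset of $G_N$.

\begin{lemma}\label{lem:exist}
Let $U$ be a coset of a subgroup of finite index in $\XK[l]$.
\begin{enumerate}
\item $U$ is not contained in a finite union of subgroups of infinite index.
\item The non-generic characters form a finite union of subgroups of infinite index. In particular, $U$ contains a generic character.
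\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is a case of B.\,H.\ Neumann's covering lemma. Suppose that $U$ is a coset of a subgroup of index $e$, and that $k$ subgroups of infinite index are given. As $\XK[l]$ is a vector space, each of them lies in a subgroup of finite index greater than $ke$. Counting in a finite quotient shows that these do not cover $U$.

For (2), fix a non-zero $(a_\sigma)\in\F_l^\Omega$. Take $r$ rational primes that split completely in $N$, with Frobenius elements $g_1,\dots,g_r\in G_N$. If $\chi$ is unramified above them, the $\chi_\sigma(g_i)$ are its values at $rn$ distinct primes of $K$. By the Grunwald--Wang theorem (\cite[Ch.\ X, Thm.\ 5]{ArtinTate}, see \cite[Lemma 2.1]{Smit}), a character in $\XK[l]$ can take any prescribed $l$-th roots of unity as values at finitely many primes. So the subgroup defined by $\sum a_\sigma\xi_\sigma=0$ has index at least $l^r$, for every $r$.
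\end{proof}

The second part of the next lemma is the usual stabiliser argument from Clifford theory; compare \cite[\S2]{Solomatin}.

\begin{lemma}\label{lem:span}
Let $\chi\in\XK[l]$ be generic and let $\chi'\in\XL[l]$. Suppose that $n=n'$ and that $\xi_\iota$ lies in the span of the $\eta_\tau$. Then the $\xi_\sigma$ and the $\eta_\tau$ are two bases of the same space. If $\xi_\iota=\eta_\tau$ for some $\tau$, then $\tau K'=K$.
\end{lemma}

\begin{proof}
The span of the $\eta_\tau$ is stable under $G_\Q$, so it contains the $n$ independent elements $\xi_\sigma$. This gives the first claim. It follows that the stabilisers of $\xi_\iota$ and $\eta_\tau$ are $G_K$ and $G_{\tau K'}$, which gives the second.
\end{proof}

\begin{lemma}\label{lem:twist}
Let $\chi\in\XK[l]$ be generic. Let $\theta,\theta'\in\XK$ be trivial on $G_N$, and let $e$ be the order of $\theta/\theta'$. Then
\[
\delta_1(\chi\theta,\chi\theta')\le\frac1e+\Big(1-\frac1e\Big)\frac1l.
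\]
\end{lemma}

\begin{proof}
The difference of the two traces at $g\in G_K$ is
\[
\sum_{\sigma\in\Fix(g)}\zeta^{x_\sigma(g)}\big(\theta_\sigma(g)-\theta'_\sigma(g)\big).
\]
The brackets are constant on cosets of $G_N$. For a proportion $1-1/e$ of the cosets, the bracket with $\sigma=\iota$ is non-zero. On such a coset, once the other $x_\sigma$ are fixed, the sum vanishes for at most one value of $x_\iota$.
\end{proof}

\section{Linear maps that often permute coordinates}\label{sec:linear}

Put $\gamma_2=3/4$. For odd $l$ put
\[
\gamma_l=\frac2l,\qquad \alpha_l=1-\Big(1-\frac1l\Big)^3,\qquad \beta_l=\frac{3l-2}{l^2},
\]
so that $\gamma_l<\alpha_l<\beta_l$. In this section $V$ is a finite $\F_l$-vector space, and $e_k$ is the $k$-th elementary symmetric polynomial.

\subsection*{Polynomials of low degree}
The next two lemmas are known in substance. The second combines the cubic cases of the bounds of Serre \cite{Serre} and of Homma and Kim \cite{HommaKim}. We include the short proofs.

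\begin{lemma}\label{lem:quad}
Let $F$ be a non-zero polynomial function of degree at most two on $V$. Then $\Pr(F=0)\le\gamma_l$. If $l$ is odd, and $F$ is either a quadratic form or not a polynomial in a single linear form, then $\Pr(F\ne0)\ge(1-1/l)^2$.
\end{lemma}

\begin{proof}
For odd $l$ the first bound is the Schwartz--Zippel bound. For $l=2$, write $F$ as a multilinear polynomial, choose a monomial of maximal degree, and fix the variables not occurring in it. What remains is a non-zero function on at most four points.

For the second bound, diagonalise the quadratic part of $F$. If its rank is at least two, fixing all variables but two gives an equation $az_1^2+bz_2^2=c$ with $ab\ne0$. This has at most $2l-1$ solutions. If the rank is at most one, then either $F=az_1^2$ or some variable occurs in the linear part only. In both cases $\Pr(F=0)=1/l$.
\end{proof}

Call a form \emph{binary} if it is a polynomial in at most two linear forms.

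\begin{lemma}\label{lem:cubic}
Let $l$ be odd and let $F$ be a non-zero cubic form on $V$. Then $\Pr(F=0)\le\beta_l$. If $F$ is not binary, then $\Pr(F=0)\le\alpha_l$.
\end{lemma}

\begin{proof}
A non-zero cubic form in two variables vanishes on at most three lines, which contain $3l-2$ points. So let $F$ be non-binary, and use induction on $\dim V$. If $F$ vanishes only at the origin, we are done. Otherwise there are coordinates $(z,v)$ with
\[
F=z^2\lambda(v)+zQ(v)+R(v),
\]
where $\lambda$, $Q$, $R$ are forms of degrees $1$, $2$, $3$.

If $\lambda=Q=0$, apply the induction hypothesis to $R$. If $\lambda=0$ and $Q\neq0$, then $\Pr(F\ne0)\ge(1-1/l)\Pr(Q\ne0)\ge(1-1/l)^3$.

Suppose that $\lambda\ne0$ and $F=\lambda Q'$. Take $\lambda$ as one of the coordinates and set $\lambda=1$ in $Q'$. The result is not a polynomial in a single linear form, since $F$ is not binary. Homogeneity and Lemma~\ref{lem:quad} again give $\Pr(F\ne0)\ge(1-1/l)^3$.

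Finally, suppose that $\lambda\ne0$ does not divide $F$. For $\lambda(v)\neq0$ there are at most two roots $z$. On the hyperplane $\lambda=0$ the form $F$ is non-zero, and the induction hypothesis applies. Hence
\[
\Pr(F=0)\le\Big(1-\frac1l\Big)\frac2l+\frac{\beta_l}{l}=\alpha_l-\frac{(l-1)(l-3)}{l^3}\le\alpha_l.\qedhere
\]
\end{proof}

\subsection*{Reduction to orthogonal matrices}
A square matrix $A$ over $\F_l$ is \emph{admissible} if $A^{\mathsf T}A=I$ and $A\one=\one$. The transpose of an admissible matrix is admissible. So in every row and column, both the entries and their squares sum to $1$.

\begin{lemma}\label{lem:orth}
Let $x\colon V\to\F_l^m$ and $y\colon V\to\F_l^{m'}$ be affine maps, with $x$ surjective and $m\ge m'$. Suppose that the function
\[
\nu\colon\F_l\to\mathbb{Z},\qquad \nu(a)=\#\{i:x_i(v)=a\}-\#\{j:y_j(v)=a\}
\]
is the same for all $v$ in a set $E\subseteq V$ with $\Pr(E)>\gamma_l$. Then $m=m'$ and $y=Ax+b$, with $A$ admissible and $b$ constant. If $l$ is odd, then $b=0$.
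\end{lemma}

\begin{proof}
By Lemma~\ref{lem:quad}, a polynomial of degree at most two that is constant on $E$ is constant on $V$. This applies to $\sum x_i-\sum y_j$. For odd $l$ it also applies to $\sum x_i^2-\sum y_j^2$. For $l=2$ it applies to $e_2(x,y+\one)$, since on $E$ the vector $(x,y+\one)$ has exactly $\nu(1)+m'$ non-zero coordinates.

Let $C\subseteq\F_l^m\oplus\F_l^{m'}$ be the image of the linear part of $(x,y)$. Taking second differences of the quadratic polynomial just found gives
\[
u\cdot u'=w\cdot w'\qquad\text{for all }(u,w),(u',w')\in C.
\]
For $l=2$ we use here that the second difference of $e_2$ in the directions $z,z'$ is $(\sum z_i)(\sum z_i')-z\cdot z'$, and that the coordinate sum vanishes on $C$. Thus $C$ is totally isotropic for a non-degenerate bilinear form, and
\[
m\le\dim C\le(m+m')/2\le m.
\]
So $m=m'$, and $C$ is the graph of a matrix $A$ with $A^{\mathsf T}A=I$. Hence $y=Ax+b$. As $\sum x_i-\sum y_j$ is constant, $A^{\mathsf T}\one=\one$, so $A$ is admissible. For odd $l$, the function $\sum y_j^2-\sum x_i^2=2b\cdot Ax+b\cdot b$ is constant, which forces $b=0$.
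\end{proof}

\subsection*{Bounds for admissible matrices}
In the next two lemmas $A$ is an admissible $m\times m$ matrix, $m\ge1$, and $x$ is uniformly distributed in $\F_l^m$.

\begin{lemma}\label{lem:odd}
Let $l$ be odd, and suppose that every row of $A$ has more than one non-zero entry. Then $\Pr(Ax\sim x)\le\beta_l$. If $\Pr(Ax\sim x)>\alpha_l$, then $l\ge5$, $m=3$, and no entry of $A$ is zero.
\end{lemma}

\begin{proof}
The equations $a+b=a^2+b^2=1$ imply $ab=0$. So every row has at least three non-zero entries. The cubic form $F(x)=e_3(x)-e_3(Ax)$ vanishes whenever $Ax\sim x$. Writing $s(u)=\sum u_i$, the third difference of $e_3$ in the directions $u,v,w$ is
\[
s(u)s(v)s(w)-s(u)\,v\cdot w-s(v)\,u\cdot w-s(w)\,u\cdot v+2\sum_iu_iv_iw_i.
\]
As $A$ preserves $s$ and the dot product, the third difference of $F$ is
\[
2\,v^{\mathsf T}\big(\diag(u)-A^{\mathsf T}\diag(Au)A\big)w.
\]
Let $R$ be the space of all $u$ such that $F$ is invariant under translation by $u$. For $u\in R$ we get $A\diag(u)=\diag(Au)A$, that is, $u_i=(Au)_j$ whenever $A_{ji}\ne0$. So $R$ is contained in the space $R_j$ of vectors that are constant on the support of row $j$. The codimension of $R_j$ is one less than the size of this support, hence at least two.

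In particular $F\ne0$, and Lemma~\ref{lem:cubic} gives the first bound. If the probability exceeds $\alpha_l$, then $F$ is binary, so $R$ has codimension at most two. Then $R=R_j$ for all $j$, so all rows have the same support, of size three. As $A$ is invertible, $m=3$. Finally $l\ne3$, since three non-zero squares in $\F_3$ have sum $0$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $l=2$ and $y=Ax+b$ with $b$ constant. Let $J$ be the support of the first column of $A$. Then $|J|$ is odd, $\varepsilon=x_1+\sum_{j\in J}y_j$ is constant, and
\[
\Pr(y\sim x)\le\begin{cases}
13/16&\text{if }|J|\ge5,\\
7/8&\text{if }|J|=3\text{ and }\varepsilon=1,\\
1/2&\text{if }|J|=3\text{ and }\varepsilon=0.
\end{cases}
\]
\end{lemma}

\begin{proof}
The first two claims follow from $A^{\mathsf T}\one=\one$ and $x=A^{\mathsf T}(y+b)$. Changing $x_1$ changes precisely the $y_j$ with $j\in J$. If $y\sim x$ holds both before and after this change, then \eqref{eq:sim} gives
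\begin{equation}\label{eq:flip}
(-1)^{x_1}=\sum_{j\in J}(-1)^{y_j}.
\end{equation}
So $\Pr(y\sim x)\le(1+\pi)/2$, where $\pi$ is the probability of \eqref{eq:flip}. The $y_j$ are independent and uniform. For $|J|=2k+1$, the right-hand side of \eqref{eq:flip} therefore equals $\pm1$ with probability $4^{-k}\binom{2k+1}{k}$. This decreases with $k$, and it is $3/4$ for $k=1$ and $5/8$ for $k=2$. This proves the first two bounds. In the last case, \eqref{eq:flip} says that the product of three signs equals their sum. That never happens, so $\pi=0$.
\end{proof}

\section{A single character}\label{sec:single}

Fix a generic $\chi\in\XK[l]$ and a character $\chi'\in\XL[l]$. We treat two cases together:
\begin{itemize}
\item[(E)] $E=\{g\in G_K:P_\chi(g,T)=P_{\chi'}(g,T)\}$;
\item[(T)] $E=\{g\in G_K:t_\chi(g)=t_{\chi'}(g)\}$, and $\chi'$ is generic.
\end{itemize}
By \eqref{eq:cheb}, $\mu(E)$ equals $\delta(\chi,\chi')$ in the first case and $\delta_1(\chi,\chi')$ in the second. A coset $gG_N\subseteq G_K$ is called \emph{good} if $E$ occupies a proportion greater than $\gamma_l$ of it.

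\begin{lemma}\label{lem:good}
Let $gG_N$ be good, and put $x=(x_\sigma)_{\sigma\in\Fix(g)}$ and $y=(y_\tau)_{\tau\in\Fix'(g)}$. Then $|\Fix(g)|=|\Fix'(g)|$, and $x\sim y$ on $E\cap gG_N$. On the whole coset we have $y=Ax+b$, with $A$ admissible, $b$ constant, and $b=0$ if $l$ is odd. In particular, for $\sigma\in\Fix(g)$ and $\tau\in\Fix'(g)$,
\begin{equation}\label{eq:expand}
\eta_\tau=\sum_{\sigma'\in\Fix(g)}A_{\tau\sigma'}\,\xi_{\sigma'},\qquad \xi_\sigma=\sum_{\tau'\in\Fix'(g)}A_{\tau'\sigma}\,\eta_{\tau'}.
\end{equation}
\end{lemma}

\begin{proof}
Let $m_f$ and $m'_f$ be the numbers of cycles of length $f$ of $g$ on $\Omega$ and on $\Omega'$. At a point of the coset, let $\nu_f(a)$ be the number of $f$-cycles with $x_c=a$ minus the number of $f$-cycles with $y_c=a$. We have $\sum_a\nu_f(a)=m_f-m'_f$, so the function $\nu_f$ is determined by the number $\sum_a\nu_f(a)\zeta^a$.

In case (T) this number vanishes on $E$ for $f=1$. So $\nu_1$ is the same at all points of $E\cap gG_N$. Both $x$ and $y$ are surjective. Lemma~\ref{lem:orth}, with $x$ and $y$ interchanged if necessary, gives $m_1=m_1'$.

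In case (E), comparing degrees gives $n=n'$. Comparing the $k$-th power sums of the inverse roots of $P_\chi$ and $P_{\chi'}$ gives
\[
\sum_{f\mid k}f\sum_a\nu_f(a)\zeta^{ak/f}=0\qquad(k\ge1)
\]
on $E\cap gG_N$. By induction on $k$, each $\nu_k$ is the same at all points of this set. Lemma~\ref{lem:orth}, applied to the $x_c$ and $y_c$ with $|c|=f$, rules out $m_f>m'_f$. Since $\sum fm_f=n=\sum fm'_f$, we get $m_f=m'_f$ for all $f$.

In both cases $m_1=m'_1$ and the traces agree on $E$, so $x\sim y$ on $E\cap gG_N$ by \eqref{eq:sim}. Lemma~\ref{lem:orth} now provides $A$ and $b$. Taking linear parts and using $A^{-1}=A^{\mathsf T}$ gives \eqref{eq:expand}.
\end{proof}

The next proposition says slightly more than Theorem~\ref{thmB}. The extra information is needed when $l\equiv1\bmod3$.

\begin{proposition}\label{prop:single}
Suppose that $\mu(E)>13/16$ if $l=2$, and that $\mu(E)>\alpha_l$ if $l$ is odd. Then there is an isomorphism $\tau\colon K'\to K$ for which one of the following holds:
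\begin{enumerate}
\item $\chi'_\tau=\chi$;
\item $l\ge5$, $\mu(E)\le\beta_l$, and $\chi'_\tau$ agrees on $G_N$ with $\chi^{k_0}\chi_\rho^{k_1}\chi_{\rho^2}^{k_2}$, where $\rho$ is an automorphism of $K$ of order three and $k_0,k_1,k_2\in\F_l^\times$ satisfy $\sum k_i=\sum k_i^2=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $\mu(E)>\gamma_l$, there is a good coset. Its elements fix $\iota$. By \eqref{eq:expand} and conjugation, the $\xi_\sigma$ and the $\eta_\tau$ span the same space. In case (T) this implies $n=n'$, and in case (E) we know this already. By Lemma~\ref{lem:span}, both families are bases.

Let $J\subseteq\Omega'$ be the support of $\xi_\iota$ in the basis $(\eta_\tau)$. For every good coset $gG_N$, \eqref{eq:expand} shows that $J\subseteq\Fix'(g)$, and that $J$ is the support of column $\iota$ of the associated matrix $A$. We distinguish three cases.

\emph{The case $|J|=1$.} The columns of $A$ sum to $1$, so $\xi_\iota=\eta_\tau$ for some $\tau$. Then $\tau K'=K$ by Lemma~\ref{lem:span}, and $\chi'_\tau=\chi\theta$ with $\theta$ trivial on $G_N$. If $\theta\ne1$, Lemma~\ref{lem:twist} gives $\mu(E)\le(2l-1)/l^2\le\gamma_l$. So (1) holds.

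\emph{The case $|J|>1$, $l=2$.} We apply Lemma~\ref{lem:two} to the good cosets. If $|J|\ge5$, then $E$ occupies at most $13/16$ of every coset, a contradiction. So $|J|=3$. Let $H\subseteq G_K$ be the subgroup fixing $J$ pointwise. Then $\varepsilon=x_\iota+\sum_{\tau\in J}y_\tau$ is a homomorphism $H\to\F_2$. Every good coset lies in $H$, and $\varepsilon=1$ on it because $1/2<\gamma_2$. So the good cosets fill at most half of $G_K$, and
\[
\mu(E)\le\frac12\cdot\frac78+\frac12\cdot\frac34=\frac{13}{16}.
\]
Hence this case does not occur.

\emph{The case $|J|>1$, $l$ odd.} Consider the matrix of a good coset. A row with a single non-zero entry would give $\eta_\tau=\xi_\sigma$ for some $\tau$ and $\sigma$, and hence $|J|=1$ after conjugation. So Lemma~\ref{lem:odd} applies to every good coset, and $\mu(E)\le\beta_l$.

There is a coset $g_0G_N$ of which $E$ occupies more than $\alpha_l$. By Lemma~\ref{lem:odd} we have $l\ge5$, and the matrix of this coset has size three and no zero entries. Put $I=\Fix(g_0)$. Then $J=\Fix'(g_0)$, and
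\begin{equation}\label{eq:block}
\xi_\sigma\text{ has support }J\text{ for all }\sigma\in I,\qquad \eta_\tau\text{ has support }I\text{ for all }\tau\in J,
\end{equation}
each support being taken in the other basis. Every good coset fixes $J$ pointwise. By \eqref{eq:expand} and \eqref{eq:block}, it then fixes $I$ pointwise as well. If the subgroup fixing $I$ and $J$ pointwise were proper in $G_K$, we would get
\[
\mu(E)\le\frac{\beta_l+\gamma_l}{2}=\alpha_l-\frac{l^2-4l+2}{2l^3}<\alpha_l.
\]
So $G_K$ fixes $I$ and $J$ pointwise. As $n=n'$, this means that $I$ consists of automorphisms of $K$, and $J$ of isomorphisms $K'\to K$.

Let $\sigma\in I$ and extend it to $\tilde\sigma\in G_\Q$. Since $\tilde\sigma\xi_\iota=\xi_\sigma$, \eqref{eq:block} gives first $\tilde\sigma J=J$ and then $\tilde\sigma I=I$. Thus $I$ is closed under composition, and $I=\{1,\rho,\rho^2\}$ with $\rho$ of order three. For $\tau\in J$, the first equation in \eqref{eq:expand} for the coset $g_0G_N$ now gives (2).
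\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
If $\mu(E)>b_l$, then Proposition~\ref{prop:single} applies and (2) is excluded. So $\chi'=\psi_\sigma(\chi)$ for $\sigma=\tau^{-1}$. This $\sigma$ is unique because the $\xi_\sigma$ are distinct. Optimality follows from Proposition~\ref{prop:examples} below.
\end{proof}

Genericity depends on $N$, and hence on $K'$. The following variant avoids this dependence. For $l>n$ it involves just one character.

\begin{corollary}
Let $K$ have degree $n$, and let $r$ be the least positive integer with $l^r\nmid n!$. There are $\chi_1,\dots,\chi_r\in\XK[l]$ with the following property. If $K'$ is any number field, and $\chi'_1,\dots,\chi'_r\in\XL[l]$ satisfy $\delta(\chi_i,\chi'_i)>b_l$ for all $i$, then $K'\simeq K$.
\end{corollary}

\begin{proof}
Let $N_0$ be the Galois closure of $K$. Successively choose $\chi_i$ generic for $N_{i-1}$, and a finite Galois extension $N_i\supseteq N_{i-1}$ of $\Q$ such that $\chi_i$ is trivial on $G_{N_i}$. The $rn$ conjugates of the $\chi_i$ are then independent on $G_{N_0}$.

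A field $K'$ as in the statement has degree $n$. So if $N$ is the Galois closure of $KK'$, then $[N:N_0]$ divides $n!$. If no $\chi_i$ were generic for $N$, the relations among their conjugates would give $r$ independent characters of order $l$ of $\Gal(N/N_0)$. This is impossible, so Theorem~\ref{thmB} applies to some $\chi_i$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection*{Excluding the cubic case}
When $l\equiv1\bmod3$, alternative (2) of Proposition~\ref{prop:single} does occur for individual characters with $\mu(E)>c_l$. We rule it out for homomorphisms by testing them on certain non-generic characters.

\begin{lemma}\label{lem:exclude}
Let $l\equiv1\bmod3$, let $\rho$ and $k_0,k_1,k_2$ be as in Proposition~\ref{prop:single}(2), and put $\Phi(\chi)=\chi^{k_0}\chi_\rho^{k_1}\chi_{\rho^2}^{k_2}$. Every subgroup $U$ of finite index in $\XK[l]$ contains a character $\chi$ with $\delta_1(\chi,\Phi(\chi))\le2/l$.
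\end{lemma}

\begin{proof}
Let $\omega\in\F_l$ be a primitive cube root of unity. Put $h(Z)=k_0+k_1Z+k_2Z^2$ and $t=h(\omega)$. The conditions on the $k_i$ give $h(1)=1$ and $h(\omega)h(\omega^2)=1$. If $t=\omega^j$ with $0\le j\le2$, then $h(Z)$ and $Z^j$ agree at $1,\omega,\omega^2$, so they are equal. This is impossible, as all $k_i$ are non-zero. Hence $t^3\ne1$.

For $\lambda\in\XK[l]$, let $\lambda^{(0)}$ and $\lambda^{(1)}$ be its components in the eigenspaces of $\psi_\rho$ for the eigenvalues $1$ and $\omega$:
\[
\lambda^{(e)}=\prod_{j=0}^2(\lambda_{\rho^j})^{\omega^{-ej}/3}\qquad(e=0,1).
\]
By Lemma~\ref{lem:exist} there is a generic $\lambda$ for which $\chi=\lambda^{(0)}\lambda^{(1)}$ lies in $U$. We have $\Phi(\chi)=\lambda^{(0)}(\lambda^{(1)})^t$.

Fix a coset $gG_N\subseteq G_K$. The set $\Fix(g)$ is a disjoint union of $r\ge1$ triples $\{\sigma_i,\sigma_i\rho,\sigma_i\rho^2\}$. Write $(\lambda^{(0)})_{\sigma_i}=\zeta^{s_i}$ and $(\lambda^{(1)})_{\sigma_i}=\zeta^{u_i}$. As $\lambda$ is generic, the $2r$ functions $s_i,u_i$ are independent and uniform on the coset. The traces of $\chi$ and $\Phi(\chi)$ are
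\[
\sum_{i=1}^r\sum_{j=0}^2\zeta^{s_i+\omega^ju_i}\qquad\text{and}\qquad\sum_{i=1}^r\sum_{j=0}^2\zeta^{s_i+\omega^jtu_i}.
\]
Where they agree, the two lists of exponents have the same sum of fourth powers, by \eqref{eq:sim}. Since $\sum_j(s+\omega^ju)^4=3s^4+12su^3$, this gives $12(1-t^3)\sum_is_iu_i^3=0$. If $u_1\ne0$, this equation determines $s_1$ in terms of the other variables. So it holds with probability at most $2/l$.
\end{proof}

\subsection*{Bijectivity}
Let $c_l\le c<1$. The map $\sigma\mapsto\psi_\sigma$ is injective, because a generic character has distinct conjugates. Let $\psi$ lie in $\Hom^{>c}$ or in $\Sur_1^{>c}$. For $\sigma\in\Iso(K,K')$ put
\[
Y_\sigma=\{\chi\in\XK[l]:\psi(\chi)=\psi_\sigma(\chi)\}.
\]
We claim that the characters outside all $Y_\sigma$ lie in finitely many subgroups of infinite index.

By Lemma~\ref{lem:exist}, we may disregard the non-generic $\chi$. If $\psi$ is surjective, we may also disregard those for which $\psi(\chi)$ is non-generic. Proposition~\ref{prop:single} applies to each remaining $\chi$, with $\chi'=\psi(\chi)$. Alternative (1) says that $\chi$ lies in some $Y_\sigma$. Alternative (2) requires $l\geq5$ and $c_l<\beta_l$, so $l\equiv1\bmod3$. It places $\chi$ in one of finitely many subgroups
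\[
Y=\{\chi:\psi(\chi)_\tau/\Phi(\chi)\text{ is trivial on }G_N\},
\]
with $\tau\in\Iso(K',K)$ and $\Phi$ as in Lemma~\ref{lem:exclude}.

Suppose that such a $Y$ has finite index. Only finitely many characters of $G_K$ are trivial on $G_N$, so $\psi(\chi)_\tau=\Phi(\chi)$ on a subgroup of finite index. Lemma~\ref{lem:exclude} then yields a character with
\[
\delta(\chi,\psi(\chi))\le\delta_1(\chi,\psi(\chi))=\delta_1(\chi,\Phi(\chi))\le2/l<c_l.
\]
This contradicts the hypothesis on $\psi$, and the claim follows.

By Lemma~\ref{lem:exist}(1), there is a $\sigma\in\Iso(K,K')$ for which $Y_\sigma$ has finite index. For $\sigma'\ne\sigma$ the group $Y_\sigma\cap Y_{\sigma'}$ contains no generic character, so $Y_{\sigma'}$ has infinite index. A non-trivial coset of $Y_\sigma$ would therefore be covered by finitely many subgroups of infinite index. Hence there is no such coset, and $\psi=\psi_\sigma$.

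\subsection*{Optimality}
Let $K=K'=N$ be Galois over $\Q$ with group $G$, and let $k\in\F_l$ satisfy $kn=2$. Define
\begin{equation}\label{eq:example}
\psi(\chi)=\chi^{-1}\prod_{\rho\in G}\chi_\rho^{\,k}.
\end{equation}
This is the action of $k\Sigma-1\in\F_l[G]$, where $\Sigma$ is the sum of the elements of $G$. As $\Sigma^2=n\Sigma$, we have $(k\Sigma-1)^2=1$. So $\psi$ is an automorphism of $\XK[l]$.

\begin{proposition}\label{prop:examples}
Let $\psi$ be as in \eqref{eq:example}, and write $\delta=\delta(\chi,\psi(\chi))$.
\begin{enumerate}
\item If $l=2$, $n=6$ and $k=1$, then $\delta=13/16$ for generic $\chi$, and $\delta=1$ otherwise.
\item If $l$ is odd, $K$ is biquadratic and $k=1/2$, then $\delta\ge\alpha_l$ for all $\chi$, with equality for generic $\chi$.
\item If $l\ge5$, $K$ is cyclic cubic and $k=2/3$, then $\delta=\beta_l$ for generic $\chi$. If moreover $l\equiv2\bmod3$, then $\delta\ge\beta_l$ for all $\chi$.
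\end{enumerate}
\end{proposition}

\begin{proof}
The image $W$ of the homomorphism $x=(x_\sigma)_{\sigma\in G}\colon G_K\to\F_l^G$ is a submodule of the regular representation. It is the whole space precisely when $\chi$ is generic. With $s=\sum x_\sigma$, the vector attached to $\psi(\chi)$ is $y=ks\one-x$. By \eqref{eq:cheb}, $\delta$ is the proportion of $x\in W$ with $y\sim x$.

(1) Here $y=x$ if $x$ has even weight, and $y$ is the complement of $x$ otherwise. So $y\sim x$ fails exactly for the $12$ vectors of weight $1$ or $5$, out of $64$. A vector of weight $1$ generates $\F_2^G$ as a module. So does a vector of weight $5$, since its six translates sum to $\one$. A proper submodule therefore contains none of these vectors.

(2) Consider the three linear forms $\sum_\sigma\epsilon(\sigma)x_\sigma$, where $\epsilon\colon G\to\{\pm1\}$ is a non-trivial character. If one of them vanishes, the coordinates of $x$ split into two pairs with sum $s/2$. Then $y$ is obtained by swapping within each pair. The module $W$ is a sum of eigenlines, so on $W$ either one of the three forms is zero or all three are independent. Hence $\delta\ge\alpha_l$. For $W=\F_l^G$, Lemma~\ref{lem:odd} with $m=4$ gives equality.

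(3) The reflection $a\mapsto2s/3-a$ preserves the three coordinates of $x$, counted with multiplicity, if and only if one of them equals $s/3$. This condition defines three distinct lines in the plane $\F_l^G/\F_l\one$, and these contain a proportion $\beta_l$ of its points. If $l\equiv2\bmod3$, the plane is an irreducible module, so the image of $W$ in it is zero or everything.
\end{proof}

In each case $\delta<1$ for generic $\chi$, so $\psi(\chi)$ is not of the form $\psi_\sigma(\chi)$. Take (1) for $l=2$, take (2) for $l=3$ and for $l\equiv1\bmod3$, and take (3) for the remaining $l$. This completes the proof of Theorem~\ref{thm:main}, and with it that of Theorem~\ref{thmA}. Taking (3) for all $l\ge5$ instead shows that $b_l$ is optimal in Theorem~\ref{thmB}. \qed

\begin{remark}\label{rem:rational}
If the Euler factors of $\chi$ and $\chi'$ differ on a set of rational primes of density $\epsilon$, then $\delta(\chi,\chi')\ge1-n\epsilon$. So $\epsilon<(1-c_l)/n$ suffices in Theorem~\ref{thmA}.

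The three examples show that $1-c_l$ cannot be increased. Suppose that $g\in G_\Q$ has order $f>1$ in $G$. Then $y_c=kf\sum_{c'}x_{c'}-x_c$ for each cycle $c$. In each example, either $y_c=x_c$ for all $c$, or there are two cycles and their values are interchanged. So, with finitely many exceptions, the Euler factors differ only at primes that split completely in $K$. Hence $\epsilon=(1-\delta)/n$.

The order $1/n$ is also correct for large $n$. Let $K/\Q$ be Galois of $l$-power degree, and let $\theta\neq1$ be the restriction to $G_K$ of a character of $G_\Q$ of order $l$. Twisting by $\theta$ does not change $P_\chi(g,T)$ for $g\notin G_K$, since all cycles of $g$ have length divisible by $l$. So for any non-zero linear form $j$ on $\XK[l]$, the map $\chi\mapsto\chi\theta^{j(\chi)}$ has $\epsilon\le1/n$ for all $\chi$. It fixes a generic character but is not the identity, so it is not of the form $\psi_\sigma$.
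\end{remark}

\section{Fixed sets of primes and characters of all orders}\label{sec:variants}

In the next proof, Chebotarev's theorem is used to show that a certain homomorphism has finite image. That idea is taken from \cite[\S6]{Smit}.

\begin{proof}[Proof of Theorem~\ref{thmC}]
Discard the primes of $\cS$ whose residue characteristic ramifies in $N$. For a rational prime $p$, let $X_p$ be the group of all $\chi\in\XK[l]$ such that $\chi$ and $\psi(\chi)$ are unramified above $p$. For every $\mfp\in\cS$ above $p$ there is a prime $\phi(\mfp)$ of $K'$ of norm $p$ with
\[
\chi(\mfp)=\psi(\chi)(\phi(\mfp))\qquad\text{for all }\chi\in X_p.
\]
Under (1) this is given. Under (2) it follows from linear independence of characters, because $a_p(\chi)$ and $a_p(\psi(\chi))$ are sums of characters of $X_p$, indexed by the primes of norm $p$.

Choose a place of $\overline{\Q}$ above $\mfp$ and a Frobenius element $g_\mfp\in G_K$ at it. This place induces $\phi(\mfp)$ through some embedding $\tau_\mfp\in\Fix'(g_\mfp)$. For $\tau\in\Omega'$ let $\cS_\tau=\{\mfp\in\cS:\tau_\mfp=\tau\}$ and $H_\tau=G_K\cap G_{\tau K'}$. Let $\Theta_\tau$ be the homomorphism that sends $\chi\in\XK[l]$ to the character $\psi(\chi)_\tau/\chi$ of $H_\tau$. For $\mfp\in\cS_\tau$ and $\chi\in X_p$ we have $\Theta_\tau(\chi)(g_\mfp)=1$.

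Let $B$ be a finite subgroup of the image of $\Theta_\tau$, and let $Z\subseteq H_\tau$ be the common kernel of its elements. Every $\chi$ lies in all but finitely many $X_p$, so $g_\mfp\in Z$ for all but finitely many $\mfp\in\cS_\tau$. The group $Z$ is normal of index $|B|$ in $H_\tau$. It therefore has at most $[G_K:H_\tau]$ conjugates in $G_K$, and their union has measure at most $1/|B|$. By Chebotarev's theorem, $\cS_\tau$ has upper density at most $1/|\operatorname{im}\Theta_\tau|$, which we read as $0$ if the image is infinite.

Since $d>0$, at least one $\Theta_\tau$ has finite image. By Lemma~\ref{lem:exist} there is a generic $\chi$ in the kernel of every such $\Theta_\tau$. With $\chi'=\psi(\chi)$, we get $\xi_\iota=\eta_\tau$ for each of these $\tau$. By Lemma~\ref{lem:span} there is just one such $\tau$, and $\tau K'=K$. All other sets $\cS_{\tau'}$ have density zero, so $|\operatorname{im}\Theta_\tau|\le1/d$. Thus $\sigma=\tau^{-1}$ has the stated properties. If $d>1/l$, the image is an $l$-group of order less than $l$, hence trivial.

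For optimality we follow the final remark of \cite{Smit}. Take $K=K'=\Q$, a character $\theta$ of order $l$, and a non-zero linear form $j$ on $\check{G}_\Q[l]$ with $j(\theta)=0$. The automorphism $\chi\mapsto\chi\theta^{j(\chi)}$ satisfies (1) and (2) for $\cS=\{p:\theta(p)=1\}$, which has density $1/l$.
\end{proof}

\begin{proof}[Proof of the Corollary]
For all large $l$ we have $c_l<d$, so by Theorem~\ref{thmA} the restriction of $\psi$ to $\XK[l]$ comes from an isomorphism $K\to K'$. Some isomorphism $\sigma$ occurs for infinitely many $l$. We use it to identify $K'$ with $K$.

Let $\theta\in\XK$, and let $e$ be the order of $\psi(\theta)/\theta$. Choose $N$ so large that $\theta$ and $\psi(\theta)$ are trivial on $G_N$. For one of the infinitely many $l$ above, let $\chi\in\XK[l]$ be generic. Then $\psi(\chi\theta)=\chi\psi(\theta)$, and Lemma~\ref{lem:twist} gives $d\le1/e+1/l$. Letting $l$ grow, we obtain $e\le1/d$.

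For optimality, take $K=K'=\Q$. Let $\psi$ fix the even characters and multiply the odd ones by the character of $\Q(\sqrt5)$. This is a non-trivial automorphism of $\check{G}_\Q$, and $\delta(\chi,\psi(\chi))\ge1/2$ for all $\chi$.
\end{proof}

\end{document}
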